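\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title{A short proof of pointwise decay for the energy-critical wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

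\begin{abstract}
We give a short proof of Looi's pointwise decay theorem for the quintic wave equation on nonstationary, asymptotically flat backgrounds. It covers large data in the defocusing case and small data for either sign. The only non-elementary input is the linear local energy and Strichartz estimate of Metcalfe and Tataru. The proof needs no $r^\gamma$-weighted estimates, no improved decay for derivatives, and no separate iteration outside the light cone. The weight on the initial data in the original statement is too weak by one power of $r$, even for the free wave equation. We treat a range of weights that contains both the printed one and the corrected one.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the decay of solutions to
\begin{equation}\label{eq}
P\phi=\mu\phi^5\quad\text{on }(0,\infty)\times\R^3,\qquad (\phi,\pa_t\phi)|_{t=0}=(\phi_0,\phi_1),\qquad \mu\in\{-1,0,1\},
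\end{equation}
where
\[
P=\pa_\alpha g^{\alpha\beta}(t,x)\pa_\beta+g^\omega(t,x)\Delta_\omega+B^\alpha(t,x)\pa_\alpha+V(t,x)
\]
is a small, asymptotically flat perturbation of $\Box=-\pa_t^2+\Delta$. Here $\Delta_\omega$ is the Laplacian of the unit sphere, and $\mu=1$ is the defocusing sign. Looi \cite{L} obtained the rate $\jb{t+r}^{-1}\jb{t-r}^{-1-\min(\sigma,2)}$ for $\phi$ and its vector field derivatives, where $r=|x|$ and $\sigma$ measures the decay of the coefficients. Our aim is to prove this with fewer tools.

\subsection*{History of the problem}
For $P=\Box$, global regularity and scattering for the defocusing equation were established in \cite{Gri,SS,BS,BG}. Pointwise estimates go back to John \cite{John} for small data; for large data see \cite{Gri,BSz}.

On nonstationary backgrounds, Metcalfe, Tataru and Tohaneanu \cite{MTT} derived Price's law from local energy decay. They alternate between the flat fundamental solution and an estimate inside the cone. Looi extended this scheme to the linear operators considered here in \cite{L1}, and to \eqref{eq} in \cite{L}. Scattering for metric perturbations was proved in \cite{LT}, with a quantitative version in \cite{DL}. Later work includes late-time asymptotics \cite{LO,LX,GK} and sharp decay for subcritical powers on Schwarzschild \cite{MWY}. These works have different hypotheses, and we know of no proof of the theorem of \cite{L} other than the original one.

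\subsection*{Statement of the main theorem}
Let $Z$ denote any of the vector fields
\[
\pa=(\pa_t,\pa_1,\pa_2,\pa_3),\qquad \Omega_{ij}=x^i\pa_j-x^j\pa_i,\qquad S=t\pa_t+r\pa_r .
\]
For a word $Z^J=Z_1\cdots Z_k$ of length $|J|=k$, write $f_J=Z^Jf$. For any norm, including the absolute value, put $\|f_{\le k}\|=\sum_{|J|\le k}\|f_J\|$. We write $f\in S^Z(w)$ if $|f_J|\ls_J w$ for every $J$. Finally, $\jb r=(1+r^2)^{1/2}$, $A_1=\{r\le2\}$, and $A_R=\{R\le r\le 2R\}$ for $R=2,4,8,\dots$.

\subsubsection*{Assumptions on $P$}
Let $h$ be the difference between $g$ and the Minkowski metric. We assume that $g^\omega$ is spherically symmetric and that, for some $\sigma>0$,
\begin{equation}\label{symb}
h^{\alpha\beta},\,B^\alpha\in S^Z(\jb r^{-1-\sigma}),\qquad \pa_tB^\alpha,\,V,\,g^\omega\in S^Z(\jb r^{-2-\sigma}).
\end{equation}
Let $H$ be $h$ with $g^\omega(r^2\delta^{ij}-x^ix^j)$ added to its spatial components, so that
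\[
P=\Box+\pa_\alpha H^{\alpha\beta}\pa_\beta+B^\alpha\pa_\alpha+V .
\]
We also assume that, for a small absolute constant $\epsilon>0$,
\begin{equation}\label{small}
\sum_R\epsilon_R\le\epsilon,\qquad
\epsilon_R:=\sup_{\R_+\times A_R}\Big(|H|+R\big(|\pa H|+|B|\big)+R^2\big(|\pa^2H|+|\pa B|+|V|\big)\Big).
\end{equation}

As in \cite{L}, the theorem is about a given global solution. We work in the class where $(\phi_J,\pa_t\phi_J)\in C([0,\infty);\dot H^1\times L^2)$ for $|J|\le N$. This is the regularity that the local theory propagates from \eqref{data}, and it involves no bound as $t\to\infty$.

\begin{theorem}[Main theorem]\label{main}
Assume \eqref{symb} and \eqref{small}. Let
\[
\kappa=\min(\sigma,2),\qquad 0<a\le 1+\kappa,\qquad m\ge0,\qquad N\ge m+50(1+1/\kappa).
\]
Let $\phi$ solve \eqref{eq} with
\begin{equation}\label{data}
\phi_0\in L^2,\qquad \cD:=\|\jb r^{1/2+a}\pa\phi_{\le N}(0)\|_{L^2}<\infty .
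\end{equation}
Suppose that either
\begin{enumerate}
\item $\mu\in\{-1,0,1\}$ and $\|\pa\phi(0)\|_{L^2}$ is sufficiently small, or
\item $\mu\in\{0,1\}$.
\end{enumerate}
Then $\|\phi\|_{L^5(\R_+;L^{10})}<\infty$, and for all $t\ge0$ and $x\in\R^3$,
\begin{equation}\label{rate}
|\phi_{\le m}(t,x)|\le \frac{C}{\jb{t+r}\jb{t-r}^{a}} .
\end{equation}
The constant $C$ depends only on $P$, $a$, $N$, $\cD$ and $\|\phi\|_{L^5L^{10}}$.
\end{theorem}

The case $a=1+\kappa$ is \cite[Theorem 1.1]{L}, subject to the two corrections below.

\begin{remark}[The weight on the data]
In \cite{L} the bound \eqref{rate} with $a=1+\kappa$ is stated under \eqref{data} with the weight $\jb r^{1/2+\kappa}$. In that form the statement is false. Take $P=\Box$, $\mu=0$, $\phi_1=0$ and $\phi_0=\eta\jb r^{-3/2-\kappa}$ with $\eta>0$ small. Then $|\pa\phi_J(0)|\ls\eta\jb r^{-5/2-\kappa}$ for all $J$, so the printed hypotheses hold. But the claimed bound, as $t\to0$, would force $|\phi_0|\ls\jb r^{-2-\kappa}$.

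Varying the exponent in this example shows that no power weight below $\jb r^{3/2+\kappa}$ gives the claimed rate. Theorem \ref{main} gives that rate with exactly this weight. With the printed weight it gives $\jb{t+r}^{-1}\jb{t-r}^{-\kappa}$.
\end{remark}

\begin{remark}[The smallness condition]
In \cite{L}, $P$ is taken to be a small perturbation of $\Box$, and Theorem \ref{MT} below is applied to it. The hypothesis of that theorem is \eqref{small}. The condition displayed in \cite{L} leaves out the contribution of $g^\omega$ and the unit ball, and we have restored both. A large perturbation of either kind can create trapped rays, and then Theorem \ref{MT} fails \cite{Ral}.
\end{remark}

\begin{remark}[The sign of the nonlinearity]
Conditions (1) and (2) serve only to show that $\phi\in L^5L^{10}$. Hence \eqref{rate} also holds for large focusing solutions that satisfy \eqref{data} and have finite $L^5L^{10}$ norm.
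\end{remark}

\subsection{Outline of the paper and strategy of the proof}
\begin{itemize}
\item Section \ref{s:not} fixes notation.
\item Section \ref{s:led} proves the scale-invariant bound $|\phi_J|\ls\jb{t+r}^{-1/2}$.
\item Section \ref{s:pre} estimates $r\phi_J$ by means of the flat fundamental solution.
\item Section \ref{s:it} proves \eqref{rate} by induction on a single exponent.
\item Section \ref{s:fin} shows that $\phi\in L^5L^{10}$. In \cite{L} this is quoted from \cite{LT}, where $B$, $V$ and $g^\omega$ are absent. We include a proof for general $P$.
\end{itemize}

\subsubsection*{Main novelties of the proof}
We keep the alternating scheme of \cite{MTT,L1,L}, but use no result from those papers. Three changes shorten it.

First, $P-\Box$ is kept in divergence form, and the derivative is integrated by parts in John's formula (Lemma \ref{flat}). This device is known from work on systems with several speeds \cite{Y,KY}; see also \cite[Section 3]{KK}. Here it replaces the three-part splitting of $\phi_J$ and the argument with Lorentz boosts in \cite[Lemma 4.4]{L}. It also handles both sides of the light cone at once.

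Second, decay in $r$ is turned into decay in $t$ with a cutoff that depends only on $t^2-r^2$ (Lemma \ref{conv}). The only derivative in its commutator with $\Box$ is $S$. After these two changes we never need to know that $\pa\phi$ decays faster than $\phi$. This removes the first and second derivative estimates of \cite[Section 3]{L}, as well as the Sobolev and Hardy inequalities adapted to the cone.

Third, the rate $\jb{t+r}^{-1/2}$ is critical for the quintic power, so it does not improve under plain iteration. In \cite[Theorem 4.10, Proposition 4.12]{L} this is overcome by a nonlinear $r^\gamma$-weighted estimate for every $\phi_J$. We use H\"older's and Gronwall's inequalities instead (Lemma \ref{first}).

\subsection{Local energy decay estimates}
For a time interval $I$, set
\begin{gather*}
\|f\|_{LE}=\sup_RR^{-1/2}\|f\|_{L^2(I\times A_R)},\qquad
\|f\|_{LE^*}=\sum_RR^{1/2}\|f\|_{L^2(I\times A_R)},\\
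\|f\|_{LE^1}=\|\pa f\|_{LE}+\|\jb r^{-1}f\|_{LE},\\
\|f\|_{X}=\|\pa f\|_{L^\infty L^2}+\|f\|_{LE^1}+\|f\|_{L^5L^{10}}+\|f\|_{L^4L^{12}} .
\end{gather*}
We write $X(I)$, and so on, when the interval matters. The following linear estimate is also the starting point of \cite{L}.

\begin{theorem}[Metcalfe--Tataru]\label{MT}
Assume \eqref{small}. Let $I=[T_0,T_1]\subset\R_+$ and $(\psi,\pa_t\psi)\in C(I;\dot H^1\times L^2)$. Then, uniformly in $I$,
\begin{equation}\label{lin}
\|\psi\|_{X(I)}\ls\|\pa\psi(T_0)\|_{L^2}+\|P\psi\|_{(L^1L^2+LE^*)(I)} .
\end{equation}
\end{theorem}

The energy and $LE^1$ bounds are \cite[Proposition 8]{MT2} with empty obstacle, together with Duhamel's principle. They control $V\psi$ in $LE^*$. The Strichartz bounds are then \cite[Theorem 6 and Remark 8]{MT}, applied to $P-V$. The numbering is that of the arXiv versions.

\section{Notation}\label{s:not}

Since \eqref{symb} remains true when $\sigma$ is lowered, we assume that $\sigma=\kappa\le2$. In Sections \ref{s:led}--\ref{s:it}, $\phi$ is a solution of \eqref{eq} that satisfies \eqref{data} and has finite $L^5L^{10}$ norm. Constants in estimates for $\phi$ may depend on the quantities listed in Theorem \ref{main}.

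Put $\hat S=S+2$, and $\hat Z=Z$ for the other vector fields, so that $\Box Z=\hat Z\Box$. Each $[Z,\pa]$ is a constant linear combination of translations. For a function $f$, let $f^*(t,r)=\sup_{|x|=r}|f(t,x)|$.

We write $u=t-r$ and $v=t+r$, and we use the weights
\[
w_b=\jb u^{-b}+\jb v^{-b},\qquad b\in\R .
\]
Let $\cH(k,b)$ be the statement
\[
\jb v\,|\phi_{\le k}|\ls w_b\quad\text{on }\R_+\times\R^3 .
\]
Thus $\cH(k,-1/2)$ says that $|\phi_{\le k}|\ls\jb v^{-1/2}$, and \eqref{rate} is $\cH(m,a)$.

Inside integrals, $(s,\rho)$ takes the place of $(t,r)$, and $\lambda=s+\rho$. The backward light cone from $(t,x)$ projects onto the polygon
\[
D_{tr}=\{s\ge0,\ |r-\rho|\le t-s\le r+\rho\}=\{s\ge0,\ s-\rho\le u,\ |u|\le s+\rho\le v\}.
\]
Let $\Gamma_\lambda=\{s,\rho\ge0:\ s+\rho=\lambda\}$. We need two elementary integrals:
\begin{gather}
\int_{\Gamma_\lambda}w_b\,d\rho\ls 1+\jb\lambda^{1-b}\log(2+\lambda),\label{int1}\\
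\int_{|u|}^v\Big(\frac1{\jb\lambda}+\frac1r+\frac1t\Big)\jb\lambda^{-c}\,d\lambda\ls w_c(t,r)\qquad(c\ne0).\label{int2}
\end{gather}
The second one uses $v-|u|=2\min(r,t)$.

\section{From local energy decay to pointwise bounds}\label{s:led}

We begin by commuting vector fields through \eqref{lin}. The constants in \eqref{symb} are not small, so the commutators cannot simply be absorbed. As in \cite{MTT}, we order the vector fields instead.

\begin{proposition}\label{comm}
Let $k\ge0$, and let $\cY$ be $L^1L^2$ or $LE^*$. Suppose that $(\psi_J,\pa_t\psi_J)\in C([0,T];\dot H^1\times L^2)$ for $|J|\le k$. Then, uniformly in $T$,
\[
\|\psi_{\le k}\|_{X[0,T]}\ls\cA:=\|\pa\psi_{\le k}(0)\|_{L^2}+\|(P\psi)_{\le k}\|_{\cY[0,T]} .
\]
\end{proposition}

\begin{proof}
The case $k=0$ is \eqref{lin}. Let $k\ge1$, assume inductively that $\|\psi_{\le k-1}\|_X\ls\cA$, and put $F=P\psi$.

\emph{Commutators.} Let $\cQ$ consist of the finite sums of operators $c\,\pa\pa$, $c\,\pa\Omega$, $c\,\pa$ and $d$, where $c\in S^Z(\jb r^{-1-\kappa})$ and $d\in S^Z(\jb r^{-2-\kappa})$. This class contains $P-\Box$ and is stable under commutation with each $Z$. Every $Q\in\cQ$ satisfies $\|Qf\|_{LE^*}\ls\|f_{\le1}\|_{LE^1}$. Since $Q_Z:=PZ-\hat ZP\in\cQ$, we have
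\begin{equation}\label{PJ}
P\psi_J=\hat Z^JF+\sum_{i}Q_{Z_i}\psi_{J_i}+\sum_{|K|\le |J|-2}Q_{J,K}\psi_K,\qquad Q_{J,K}\in\cQ,
\end{equation}
where $J_i$ is the word $J$ with its $i$th letter $Z_i$ deleted.

\emph{Second derivatives.} We claim that
\begin{equation}\label{ell}
\|\pa^2\psi_K\|_{LE}\ls\|\pa_t\psi_K\|_{LE^1}+\cA\qquad\text{for }|K|=k-1 .
\end{equation}
Applying $\|\nabla_x^2f\|_{L^2}=\|\Delta f\|_{L^2}$ to dyadic cutoffs of $f$ gives $\|\nabla_x^2f\|_{LE}\ls\|\Delta f\|_{LE}+\|f\|_{LE^1}$. Moreover,
\[
|\Delta f|\ls|Pf|+|\pa\pa_tf|+\epsilon|\nabla_x^2f|+|\pa f|+\jb r^{-1}|f| .
\]
Take $f=\psi_K$, absorb the $\epsilon$ term, and use \eqref{PJ}. This reduces \eqref{ell} to the bound $\|F_{\le k-1}\|_{L^2L^2}\ls\cA$, which is clear if $\cY=LE^*$. If $\cY=L^1L^2$, it follows by interpolation with
\[
\|F_{\le k-1}\|_{L^\infty L^2}\ls\|F_{\le k-1}(0)\|_{L^2}+\|\pa_tF_{\le k-1}\|_{L^1L^2}\ls\cA,
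\]
where Hardy's inequality is used at $t=0$.

\emph{Induction on the rank.} Fix $\eta>0$. On each $A_R$ the function $t\pa_tH=SH-r\pa_rH$ is bounded uniformly in $t$. By \eqref{small} and dominated convergence, there is therefore a time $T_\eta$ with $\sum_RR\sup_{[T_\eta,\infty)\times A_R}|\pa_tH|\le\eta$. Put
\[
\cE=\cA+\eta\|\psi_{\le k}\|_{LE^1}+\int_0^{\min(T,T_\eta)}\|\pa\psi_{\le k}(t)\|_{L^2}\,dt .
\]
Give $\pa_t$ rank $0$, give $\pa_j$ and $\Omega$ rank $1$, and give $S$ rank $2$. The rank of a word is the sum of the ranks of its letters. We show by induction on the rank that $\|\psi_J\|_X\ls\cE$ for $|J|=k$, with constants independent of $\eta$.

By \eqref{lin} and \eqref{PJ}, it suffices to bound each $Q_{Z_i}\psi_K$, $K=J_i$, in $L^1L^2+LE^*$. Terms of $Q_{Z_i}$ of order at most one contribute $O(\cA)$. For the second-order terms there are three cases.
\begin{itemize}
\item If $Z_i=\pa_t$, the term is $-(\pa_tH^{\alpha\beta})\pa_\alpha\pa_\beta\psi_K$. Measured in $L^1L^2$ before $T_\eta$ and in $LE^*$ afterwards, it is $O(\cE)$.
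\item If $Z_i=\pa_j$ or $\Omega$, the $LE^*$ norm is $O(\|\pa^2\psi_K\|_{LE})$. For $\pa_j$ this follows from \eqref{small}. For $\Omega$ it follows from \eqref{symb} and $[\Omega,g^\omega\Delta_\omega]=0$. Now use \eqref{ell} and note that $\pa_tZ^K$ has lower rank than $Z^J$.
\item If $Z_i=S$, the bound contains $\|\Omega\psi_K\|_{LE^1}$ in addition, and $\Omega Z^K$ also has lower rank than $Z^J$.
\end{itemize}
Hence $\|\psi_{\le k}\|_{X[0,T]}\ls\cE$. Choose $\eta$ small enough to absorb the second term of $\cE$, and apply Gronwall's inequality on $[0,T_\eta]$.
\end{proof}

\begin{lemma}\label{sob}
For sufficiently regular $f$ with $f_{\le2}(t)\in\dot H^1$,
\[
\jb r^{1/2}|f(t,x)|\ls\|\pa f_{\le2}(t)\|_{L^2},\qquad t^{1/2}|f(t,x)|\ls\|f_{\le3}\|_{LE^1[0,t]} .
\]
\end{lemma}

\begin{proof}
Sobolev embedding on the sphere and in $r$, or on the ball when $R=1$, gives at each time
\begin{equation}\label{sobR}
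\sup_{A_R}|f|^2\ls R^{-3}\int_{A_R}\big(|f_{\le2}|^2+|r\pa_rf_{\le2}|^2\big)\,dx .
\end{equation}
With Hardy's inequality this yields the first bound.

For the second, note that $s\mapsto f(s,sx/t)$ has derivative $s^{-1}Sf$. Hence
\[
t|f(t,x)|^2\ls\int_{t/2}^t\big(|f|^2+|Sf|^2\big)(s,sx/t)\,ds .
\]
The points $sx/t$ lie in at most three of the sets $A_R$. Apply \eqref{sobR} to $f$ and $Sf$.
\end{proof}

\begin{proposition}\label{start}
We have $\|\phi_{\le N-1}\|_{X(\R_+)}\ls1$ and
\begin{equation}\label{half}
|\phi_{\le N-4}|\ls\jb v^{-1/2}.
\end{equation}
\end{proposition}

\begin{proof}
We bound $\|\phi_{\le k}\|_X$ by induction on $k$, using the usual subdivision argument as in \cite{L}. The case $k=0$ follows from \eqref{lin}. For $k\ge1$,
\[
|(\phi^5)_{\le k}|\ls|\phi|^4|\phi_{\le k}|+|\phi_{\le k-1}|^5 .
\]
Split $\R_+$ into finitely many intervals $[t_j,t_{j+1})$ on which $\|\phi\|_{L^5L^{10}}$ is small. For $T\in[t_j,t_{j+1})$, Proposition \ref{comm} and H\"older's inequality give
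\[
\|\phi_{\le k}\|_{X[0,T]}\le C+C\|\phi_{\le k}\|_{L^5L^{10}[0,t_j]}+\tfrac12\|\phi_{\le k}\|_{X[0,T]} .
\]
The left side is finite by Sobolev embedding, because $k\le N-1$. Induction on $j$ proves the first claim, and Lemma \ref{sob} then gives \eqref{half}.
\end{proof}

\section{Preliminaries for the iteration}\label{s:pre}

Throughout this section, $|J|\le k\le N-7$.

\subsection{The initial data}
At $t=0$ we have $S=r\pa_r$. So \eqref{sobR} and \eqref{data} give $|\pa\phi_J(0)|\ls\jb r^{-2-a}$, and integration from infinity gives $|\phi_J(0)|\ls\jb r^{-1-a}$.

Let $\phi_J^{\rm free}$ be the free wave with the same Cauchy data as $\phi_J$. The mean of a radial function $f$ over the sphere $\{|y-x|=t\}$ is $(2rt)^{-1}\int_{|u|}^v\lambda f(\lambda)\,d\lambda$. Kirchhoff's formula and \eqref{int2} therefore give
\begin{equation}\label{free}
r|\phi_J^{\rm free}|\ls\int_{|u|}^v\Big(\frac1t+\frac1{\jb\lambda}\Big)\jb\lambda^{-a}\,d\lambda\ls w_a .
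\end{equation}
This is the only place where the weight in \eqref{data} is used.

\subsection{Setting up the problem}
Equation \eqref{eq} can be written as
\[
\Box\phi=-\pa_\alpha\big(h^{\alpha\beta}\pa_\beta\phi+B^\alpha\phi\big)+(\pa_\alpha B^\alpha-V)\phi-g^\omega\Delta_\omega\phi+\mu\phi^5 .
\]
By \eqref{symb} and the identity $r^2\pa_i=x^i(S-t\pa_t)+x^j\Omega_{ji}$,
\[
\pa_\alpha B^\alpha\in S^Z(q),\qquad q:=\jb r^{-2-\kappa}\min\big(\jb r,\jb v/\jb r\big).
\]
Bounding the minimum by a geometric mean with exponents $\kappa/2$ and $1-\kappa/2$, we get
\begin{equation}\label{q}
\jb r^{-2-\kappa}\le q\le\jb r^{-3}\jb v^{1-\kappa/2}.
\end{equation}
Applying $\hat Z^J$ preserves the divergence form, so
\begin{equation}\label{div}
\Box\phi_J=\pa_\alpha f^\alpha+G,\qquad |f^\alpha_{\le2}|\ls\jb r^{-1-\kappa}|\phi_{\le k+3}|,\qquad |G|\ls q|\phi_{\le k+2}|+|\phi_{\le k}|^5 .
\end{equation}

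\subsection{Estimates for the fundamental solution}
Let $\cI F$ denote the solution of $-\Box\psi=F$ with zero data. The first bound below is John's \cite{John}. The second is a variant of the derivative estimates in \cite{Y,KY}.

\begin{lemma}\label{flat}
Let $F$ be continuous and let $f\in C^2$. With $d\ell$ denoting arc length,
\begin{align*}
r|\cI F(t,x)|&\ls\iint_{D_{tr}}\rho F^*\,d\rho\,ds,\\
r|\cI(\pa_\alpha f)(t,x)|&\ls\int_{\pa D_{tr}}\rho f^*\,d\ell+\iint_{D_{tr}}\Big(1+\frac\rho r\Big)\sum_{j\le2}(\Omega^jf)^*\,d\rho\,ds .
\end{align*}
\end{lemma}

\begin{proof}
For a function on the unit sphere, let $M_z$ denote its mean over the circle $\{\theta:\theta\cdot x=rz\}$. Start from the retarded potential
\[
\cI F(t,x)=\frac1{4\pi}\int_{|x-y|\le t}\frac{F(t-|x-y|,y)}{|x-y|}\,dy .
\]
Put $y=\rho\theta$, and change variables from $z=\theta\cdot x/r$ to $s=t-|x-y|$. This gives John's formula
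\begin{equation}\label{john}
r\,\cI F(t,x)=\frac12\iint_{D_{tr}}\rho\,M_z[F(s,\rho\,\cdot)]\,d\rho\,ds,\qquad z=\frac{r^2+\rho^2-(t-s)^2}{2r\rho},
\end{equation}
and the first bound follows.

For the second, note that $\pa_z\big((1-z^2)\pa_zM_zf\big)=M_z\Delta_\omega f$. Integrating from the nearer of the endpoints $z=\pm1$ gives $|\pa_zM_zf|\le(\Delta_\omega f)^*$. On $D_{tr}$, both $\rho\pa_sz=(t-s)/r$ and $\rho\pa_\rho z=\rho/r-z$ are at most $1+\rho/r$ in absolute value. So for $\pa'\in\{\pa_s,\pa_\rho\}$ the chain rule gives
\[
M_z[\pa'(\rho f)]=\pa'\big(\rho M_{z(s,\rho)}f\big)+O\big((1+\rho/r)(\Delta_\omega f)^*\big).
\]
We also have
\[
\rho\pa_sf=\pa_s(\rho f),\qquad \rho\pa_if=\pa_\rho(\rho\,\theta^if)-\theta^if+\theta^j\Omega_{ji}f .
\]
Insert these into \eqref{john}, apply the preceding formula to $f$ or to $\theta^if$, and use the divergence theorem on $D_{tr}$.
\end{proof}

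\begin{proposition}\label{gain}
Assume $\cH(k+3,b)$. If $c\le\min(a,\,b+\kappa/3)$ and $c\ne0$, then
\[
r|\phi_{\le k}(t,x)|\ls w_c(t,r)+\iint_{D_{tr}}\rho\,(\phi_{\le k}^*)^5\,d\rho\,ds .
\]
\end{proposition}

\begin{proof}
Let $W=\jb\lambda^{-1}w_b(s,\rho)$. By \eqref{free}, \eqref{div} and Lemma \ref{flat}, it suffices to prove
\begin{equation}\label{goal}
\int_{\pa D_{tr}}\jb\rho^{-\kappa}W\,d\ell+\iint_{D_{tr}}\big(\jb\rho q+r^{-1}\jb\rho^{-\kappa}\big)W\,d\rho\,ds\ls w_c(t,r).
\end{equation}

\emph{The part $\rho\le s/2$.} Here $s/2\le s-\rho\le u\le s+\rho\le3s/2$. Hence $\rho\le u$, $\lambda\approx u$ and $W\approx\jb u^{-1-b}$. For fixed $\rho$, the variable $s$ ranges over an interval of length at most $2\min(r,\rho)$. Each side of $D_{tr}$ is a graph over $\rho$ with slope $0$ or $\pm1$. By \eqref{q}, this part contributes at most a constant times
\[
\jb u^{-1-b}\int_0^u\jb\rho^{-1}\jb u^{1-\kappa/2}\,d\rho\ls\jb u^{-b-\kappa/3}\le w_c .
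\]

\emph{The part $\rho\ge s/2$.} Here $\rho\approx\lambda$ and $q\approx\jb\lambda^{-2-\kappa}$. Since $c\le1+\kappa$ and $c<b+\kappa$, \eqref{int1} gives
\[
\jb\lambda^{-\kappa}\int_{\Gamma_\lambda}W\,d\rho\ls\jb\lambda^{-1-\kappa}+\jb\lambda^{-b-\kappa}\log(2+\lambda)\ls\jb\lambda^{-c}.
\]
This bounds the integrals over the sides $\lambda=v$ and $\lambda=u$. Together with \eqref{int2}, it also bounds the area integral.

The remaining sides, $s-\rho=u$ and $s=0$, are parametrized by $\lambda\in[|u|,v]$. They contribute at most a constant times
\[
\int_{|u|}^v\jb\lambda^{-1-\kappa}\big(\jb u^{-b}+\jb\lambda^{-b}\big)\,d\lambda\ls\jb u^{-b-\kappa}+\int_{|u|}^v\jb\lambda^{-1-c}\,d\lambda\ls w_c .
\]
This proves \eqref{goal}.
\end{proof}

\section{The iteration}\label{s:it}

\subsection{Converting $r$ decay to $t$ decay}

\begin{lemma}\label{conv}
Let $k\le N-8$ and $c\in\R$. If $r|\phi_{\le k+4}|\ls w_c$ everywhere, then $\cH(k,c)$ holds.
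\end{lemma}

\begin{proof}
For $v\le3$ the claim follows from \eqref{half}. For $v\ge3$ and $r\ge t/2$ we have $r\approx\jb v$. It remains to consider points $(T,x)$ with $T\ge2$ and $|x|\le T/2$.

Let $\chi_0$ be smooth, with $\chi_0=0$ on $(-\infty,1/4]$ and $\chi_0=1$ on $[1/2,\infty)$. On the slab $0\le t\le T$, put
\[
\chi=\chi_0\big((t^2-r^2)/T^2\big).
\]
Then $\chi=1$ near $(T,x)$. On the support of $\chi$ we have $t\ge T/2$, $r\le T$ and $T/8\le u\le v\le2T$. In particular $\chi\phi$ has zero Cauchy data. By scaling, $|Z^J\pa^j\chi|\ls T^{-j}$.

The operator $g^\omega\Delta_\omega$ commutes with $\chi$, so
\begin{align*}
P(\chi\phi)={}&\mu\chi\phi^5-4T^{-2}\chi_0'\,S\phi+(\Box\chi)\phi\\
&+2h^{\alpha\beta}\pa_\alpha\chi\,\pa_\beta\phi+\big(\pa_\alpha(h^{\alpha\beta}\pa_\beta\chi)+B^\alpha\pa_\alpha\chi\big)\phi .
\end{align*}
On the support of $\chi$, \eqref{half} gives $|\phi_{\le k+3}|^4\ls T^{-2}$, and the hypothesis gives $|\phi_{\le k+4}|\ls r^{-1}T^{-c}$. Therefore
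\[
|(P(\chi\phi))_{\le k+3}|\ls\big(T^{-2}+T^{-1}\jb r^{-1-\kappa}\big)\,r^{-1}T^{-c}.
\]
Since $\|r^{-1}\|_{L^2([0,T]\times A_R)}\approx(TR)^{1/2}$, Lemma \ref{sob} and Proposition \ref{comm} yield
\begin{align*}
T^{1/2}|\phi_{\le k}(T,x)|&\ls\|(P(\chi\phi))_{\le k+3}\|_{LE^*[0,T]}\\
&\ls T^{1/2-c}\sum_{R\le T}\big(RT^{-2}+T^{-1}R^{-\kappa}\big)\ls T^{-1/2-c}.\qedhere
\end{align*}
\end{proof}

\subsection{Passing the critical rate}

\begin{lemma}\label{first}
$\cH(N-11,b_0)$ holds with $b_0=-1/2+\kappa/12$.
\end{lemma}

\begin{proof}
Let $\Phi=\phi_{\le N-7}^*$, and define
\[
\Lambda(\tau)=\sup_{s+\rho\le\tau}\rho\,\Phi(s,\rho),\qquad \gamma(\lambda)=\int_{\Gamma_\lambda}\Phi^4\,d\rho .
\]
Both are locally bounded, by \eqref{half}. Proposition \ref{gain} with $b=-1/2$ and $c=-1/2+\kappa/6<0$ gives
\begin{equation}\label{gron}
\Lambda(\tau)\ls\jb\tau^{1/2-\kappa/6}+\int_0^\tau\gamma(\lambda)\Lambda(\lambda)\,d\lambda .
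\end{equation}

Sobolev embedding on the sphere and a direct computation give, respectively,
\[
\|\rho^{1/5}\Phi(s,\rho)\|_{L^{10}(d\rho)}\ls\|\phi_{\le N-5}(s)\|_{L^{10}(\R^3)},\qquad
\|\rho^{-1/5}\jb{s+\rho}^{-3/2}\|_{L^{10/9}(d\rho)}\ls\jb s^{-4/5}.
\]
We bound three factors of $\Phi$ by \eqref{half}, and then apply H\"older's inequality in $\rho$ and in $s$:
\begin{align*}
\int_0^\tau\gamma\,d\lambda&\ls\int_0^\tau\!\!\int_0^\infty\jb{s+\rho}^{-3/2}\Phi\,d\rho\,ds\\
&\ls\int_0^\tau\jb s^{-4/5}\|\phi_{\le N-5}(s)\|_{L^{10}}\,ds\ls\big(\log(2+\tau)\big)^{4/5}.
\end{align*}
The last step uses the $L^5L^{10}$ bound of Proposition \ref{start}. Gronwall's inequality in \eqref{gron} now gives
\[
\Lambda(\tau)\ls\jb\tau^{1/2-\kappa/6}\exp\Big(C\big(\log(2+\tau)\big)^{4/5}\Big)\ls\jb\tau^{1/2-\kappa/12}.
\]
So $r|\phi_{\le N-7}|\ls w_{b_0}$, and Lemma \ref{conv} applies.
\end{proof}

\subsection{Proof of the decay rate}
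Let $b\ge b_0$ and $k\le N-18$. We claim that
\begin{equation}\label{step}
\cH(k+7,b)\ \Longrightarrow\ \cH(k,c)\qquad\text{whenever } c\le a,\quad c<b+\kappa/3,\quad c\ne0 .
\end{equation}
Indeed, $c\le1+\kappa\le3$. Also $c<5b+2$, because $4b+2\ge\kappa/3$. So $\cH(k+7,b)$ and \eqref{int1} give
\[
\int_{\Gamma_\lambda}\rho\,(\phi_{\le k+4}^*)^5\,d\rho\ls\jb\lambda^{-4}\int_{\Gamma_\lambda}w_{5b}\,d\rho\ls\jb\lambda^{-4}+\jb\lambda^{-3-5b}\log(2+\lambda)\ls\jb\lambda^{-1-c}.
\]
By Proposition \ref{gain} and \eqref{int2}, $r|\phi_{\le k+4}|\ls w_c$. Lemma \ref{conv} then proves \eqref{step}.

Now start from Lemma \ref{first}. At each step pick a nonzero $c'\in[b+\kappa/4,\,b+\kappa/3)$ and apply \eqref{step} with $c=\min(c',a)$. The exponent reaches $a$ after at most $5+6/\kappa$ steps. The total loss is at most $11+7(5+6/\kappa)\le N-m$ vector fields. Thus $\cH(m,a)$ holds, which proves \eqref{rate} whenever $\|\phi\|_{L^5L^{10}}<\infty$. \qed

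\section{Finiteness of the Strichartz norm}\label{s:fin}

To finish the proof of Theorem \ref{main}, we show that $\|\phi\|_{X(\R_+)}<\infty$ in cases (1) and (2). By \eqref{lin} and H\"older's inequality,
\begin{equation}\label{boot}
\|\phi\|_{X[T_0,T]}\ls\|\pa\phi(T_0)\|_{L^2}+|\mu|\,\|\phi\|_{L^\infty L^6[T_0,T]}\|\phi\|_{X[T_0,T]}^4 .
\end{equation}
This settles the case $\mu=0$. Since $\|\phi\|_{L^\infty L^6}\ls\|\phi\|_X$, it also settles case (1), by continuity in $T$. For $\mu=1$ the same continuity argument works for large $T_0$, by the next proposition.

This route to scattering is that of \cite{BS,BG,LT}. The weight $r/(r+R)$ below comes from \cite{St,MS}, and Step 1 follows \cite{LT}. The multiplier in Step 2 is a bounded version of the one in \cite{DR}.

\begin{proposition}
If $\mu=1$, then $\sup_t\|\pa\phi(t)\|_{L^2}<\infty$, and $\|\phi(t)\|_{L^6}\to0$ as $t\to\infty$.
\end{proposition}

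\begin{proof}
In this proof, subscripts $t$ and $r$ denote derivatives. Put
\[
e=\tfrac12|\pa\phi|^2+\tfrac16\phi^6,\qquad e_0=|\pa\phi|^2+\jb r^{-2}\phi^2,\qquad E(t)=\int e\,dx .
\]
Let $\tilde\epsilon(r)=\epsilon_R$ on $A_R$. Hardy's inequality and \eqref{small} give
\begin{equation}\label{err}
\int e_0\,dx\ls E,\qquad\iint\tilde\epsilon\,\jb r^{-1}e_0\,dx\,dt\ls\epsilon\|\phi\|_{LE^1}^2 .
\end{equation}

For functions $p(r)$ and $f(r)$, multiply the equation $\phi_{tt}-\Delta\phi+\phi^5=(P-\Box)\phi$ by
\[
\cM\phi=p\phi_t+f(\phi_r+\phi/r)=:Y^\alpha\pa_\alpha\phi+y\phi .
\]
Integration by parts gives
\begin{equation}\label{id}
\frac d{dt}\int\big(pe+f\phi_t(\phi_r+\phi/r)-\cR_0\big)\,dx+\int\big(\cB+p'\phi_t\phi_r\big)\,dx=\int\cR_1\,dx,
\end{equation}
where
\begin{align*}
\cB&=\frac{f'}2(\phi_t^2+\phi_r^2)+\Big(\frac fr-\frac{f'}2\Big)\big(|\nabla_x\phi|^2-\phi_r^2\big)-\frac12\Delta\Big(\frac fr\Big)\phi^2+\Big(\frac{2f}{3r}-\frac{f'}6\Big)\phi^6,\\
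\cR_0&=H^{0\beta}\pa_\beta\phi\,\cM\phi-\tfrac12pH^{\alpha\beta}\pa_\alpha\phi\,\pa_\beta\phi,\\
\cR_1&=\tfrac12\pa_\nu(Y^\nu H^{\alpha\beta})\pa_\alpha\phi\,\pa_\beta\phi-H^{\alpha\beta}\pa_\beta\phi\,\big(\pa_\alpha Y^\nu\pa_\nu\phi+\pa_\alpha(y\phi)\big)+(B^\alpha\pa_\alpha\phi+V\phi)\cM\phi .
\end{align*}
If $|Y|+\jb r(|\nabla Y|+|y|)+\jb r^2|\nabla y|\ls\vartheta(r)$, then
\[
|\cR_0|\ls\vartheta\,\tilde\epsilon\,e_0,\qquad|\cR_1|\ls\vartheta\,\tilde\epsilon\,\jb r^{-1}e_0 .
\]

In Steps 1 and 2 we take $f=r/(r+R)$ with $R\ge1$. Then $0<f'\le f/r$ and $-\Delta(f/r)=2Rr^{-1}(r+R)^{-3}$. So every term of $\cB$ is nonnegative, and $\cB\gtrsim R^{-1}e+R^{-3}\phi^2$ for $r\le2R$. Moreover $\int f(\phi_r+\phi/r)^2dx=\int(f\phi_r^2-r^{-1}f'\phi^2)\,dx$, so
\begin{equation}\label{cross}
\Big|\int f\phi_t(\phi_r+\phi/r)\,dx\Big|\le\frac12\int f(\phi_t^2+\phi_r^2)\,dx .
\end{equation}

\emph{Step 1: energy and local energy.} Take $p=2$ and $\vartheta=1$. Integrate \eqref{id} in time and take the supremum over $R$. By \eqref{err} and \eqref{cross}, the error terms can be absorbed on each finite time interval. We obtain
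\[
\sup_tE(t)+\|\phi\|_{LE^1(\R_+)}^2+\sup_RR^{-1}\int_0^\infty\!\!\int_{r\le2R}e\,dx\,dt\ls E(0).
\]

\emph{Step 2: large radii.} Take $p=f$ and $\vartheta=\min(1,\jb r/R)$. Then $\cB+p'\phi_t\phi_r\ge0$. So \eqref{id}, \eqref{cross} and Step 1 give
\[
\sup_t\int_{r\ge R}\phi^6\,dx\ls\int\vartheta\,e(0,x)\,dx+E(0)\sup_r(\vartheta\tilde\epsilon)+\int_0^\infty\!\!\int\vartheta\,\tilde\epsilon\,\jb r^{-1}e_0\,dx\,dt .
\]
As $R\to\infty$, the middle term tends to zero because $\tilde\epsilon$ vanishes at infinity. The other two tend to zero by \eqref{err} and dominated convergence.

\emph{Step 3: bounded radii.} Take $f=0$, and let $p\ge0$ be a smooth, compactly supported cutoff equal to $1$ for $r\le R$. Now $|\cR_0|\ls\epsilon pe$, so $\int(pe-\cR_0)\,dx\approx\int pe\,dx$. By Step 1 and \eqref{id}, the function $\int(pe-\cR_0)\,dx$ and its derivative are both integrable on $\R_+$. It therefore tends to zero, and so does $\int_{r\le R}\phi^6\,dx$.

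Steps 2 and 3 together show that $\|\phi(t)\|_{L^6}\to0$.
\end{proof}

\end{document}
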